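\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\inv{^{-1}}\def\one{\mathbf 1}\def\half{\tfrac12}
\DeclareMathOperator{\tr}{tr}

\title[Positive Markov traces]{Positive Markov traces on affine\\
Birman--Wenzl--Murakami algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Markov trace on the affine BMW algebras depends on $q$, $\rho$ and
infinitely many loop parameters. We determine all parameters for which it is
positive, when $q\ne\pm1$ is real and when $q=e^{\pi i/\ell}$ for an integer
$\ell\ge4$. Every positive trace factors through a cyclotomic quotient, and its
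loop parameters are given by a product formula. For real $q$ the answer follows
the pattern of the classical symmetric pairs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Kauffman polynomial comes from a Markov trace on the
Birman--Wenzl--Murakami (BMW) algebras. Wenzl \cite{W} determined when this
trace is positive, and so obtained unitary braid group representations and
subfactors of types $B$, $C$ and $D$.

For links in the solid torus one uses the affine BMW algebras $W_n$
\cite{HO,GH}. These have an extra generator $y_1$, a strand winding around the
hole, and extra parameters $\delta_j$, the values of loops winding $j$ times.
Any sequence $(\delta_j)_{j\ge1}$ gives a Markov trace $\tr$. The problem
solved here is to find the sequences for which $\tr(a^*a)\ge0$ for all $n$ and
all $a\in W_n$.

\subsection{Real forms}\label{forms}
We consider three conjugate-linear anti-involutions. Each comes with a set
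$\Gamma$, on which the spectrum of $y_1$ will lie.
\begin{itemize}
\item[(U)] $q=e^{\pi i/\ell}$ for an integer $\ell\ge4$, $|\rho|=1$,
$g_i^*=g_i\inv$, $y_1^*=y_1\inv$, and $\Gamma$ is the unit circle.
\item[(R)] $q>1$, $\rho>0$, $g_i^*=g_i$, $y_1^*=y_1$, and $\Gamma=\R^\times$.
\item[(I)] $q>1$, $\rho>0$, $g_i^*=g_i$, $y_1^*=-y_1$, and $\Gamma=i\R^\times$.
\end{itemize}
Arbitrary non-zero real $\rho$ and $q\ne\pm1$ reduce to $q>1$, $\rho>0$; see
Section \ref{changes}. We do not treat the remaining values of $q$ on the unit
circle. Throughout, $z=q-q\inv$, and $L=\ell/2$ in case (U), while $L=\infty$
otherwise.

\subsection{Results}
The answer is expressed through the following multisets. For real numbers
$c_1<\dots<c_m$, $m\ge0$, let $[c]$ be the multiset of the $2m$ numbers
$q^{\pm2c_j}$.

\begin{definition}\label{list}
A multiset is \emph{orthogonal} if it has one of two forms:
\begin{enumerate}
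\item $[c]\cup D$, where the $c_j\in[0,L]$ lie all in $\Z$ or all in
$\half+\Z$, and $D$ is a set disjoint from $[c]$, with $D\subseteq\{1,-1\}$ in
case (U) and $D\subseteq\{1\}$ otherwise;
\item $\{q^{2c},q^{-2c}\}$, with $c\in\R\setminus\half\Z$.
\end{enumerate}
It is \emph{symplectic} if it is $[c]$ for integers $0<c_j<L$, where $\ell$
must be even in case (U). We attach the sign $s=1$ to orthogonal multisets and
$s=-1$ to symplectic ones. A signed multiset $X$ is \emph{allowed} if
\begin{itemize}
\item[(U)] $X$ is orthogonal or symplectic;
\item[(R)] $X=X_+\cup(-X_-)$, with $X_\pm$ both orthogonal ($s=1$) or both
symplectic ($s=-1$);
\item[(I)] $X=\{(iq^{2c_j})^{\pm1}\}$ for distinct real $c_j$ with integer
differences, and $s=\pm1$ is arbitrary.
\end{itemize}
For such $X$ put $N=s|X|$ and
\[
Q_X(t)=\frac{q^{N-1}}{z}\,\frac{t^2-q^2}{t^2-1}
\prod_{x\in X}\Big(\frac{t-q\inv x}{t-qx}\Big)^{s}.
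\]
\end{definition}

Our main result, Theorem \ref{main}, says that the trace is positive exactly
when
\[
\rho=q^{N-1},\qquad
\sum_{j\ge0}\delta_jt^{-j}=Q_X(t)-\frac{\rho\inv}{z}+\frac{t^2}{t^2-1}
\]
for an allowed $X$, up to one symmetry in case (U).

For real $q$, the $c_j$ can be read as shifted highest weights for the
subalgebras $\mathfrak{so}_a\oplus\mathfrak{so}_b$ and
$\mathfrak{sp}_{2a}\oplus\mathfrak{sp}_{2b}$ in case (R), and
$\mathfrak{gl}_m$ in case (I), of an orthogonal or symplectic Lie algebra.
Spin weights occur independently in the two orthogonal summands, and each
one-dimensional central summand contributes a continuous parameter. The proof
uses no Lie theory.

We first show that a positive trace determines a rational function whose
residues keep their sign under repeated application of certain moves. The
zeros and poles of this function are recorded by a step function, on which a
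move slides an interval of length one. This leads to Definition \ref{list}. We
then prove positivity for every allowed $X$ by induction on the number of
strands.

\subsection{Related work, and credits}
The closest earlier results are Wenzl's \cite{W}, which correspond to scalar
$y_1$, and two analogues for Hecke algebras. Orellana \cite{O} constructed
$C^*$-representations and subfactors from Hecke algebras of type $B$. De Commer
and Moore \cite{DM} found the central characters of the $*$-representations of
the reflection equation algebra of $GL_N$. Orellana and Ram \cite{OR} obtained
Markov traces on affine BMW algebras from quantum group modules. For the
algebraic conditions on the loop parameters of cyclotomic quotients, see
\cite{WY,GHM,RX}.

The induction by means of the Jones basic construction \cite{J} is Wenzl's. The
recursion \eqref{rec} is due to Beliakova and Blanchet \cite{BB}, after Nazarov
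\cite{N}. Goodman and Hauschild Mosley \cite{GHM} combined the two, and computed
the weights of the trace as residues for generic cyclotomic BMW algebras. We use
this technique at parameters where the trace is degenerate and the
Jucys--Murphy elements need not separate paths. Recording a measure by
interlacing zeros and poles is Kerov's idea \cite{K}, and Lemma \ref{hecke} is
the standard argument for calibrated modules \cite{R}.

\section{Preliminaries}

\subsection{The algebras}
Fix complex numbers $q$, $\rho$ and $\delta_j$ ($j\ge0$), with
\[
\delta:=\delta_0=1+(\rho-\rho\inv)/z\ne0 .
\]
The algebra $W_n$ has invertible generators $y_1,g_1,\dots,g_{n-1}$, which
satisfy the braid relations of type $B$. Define $e_i$ by
$g_i-g_i\inv=z(1-e_i)$. The other relations are
\begin{gather*}
g_ie_i=e_ig_i=\rho\inv e_i,\qquad e_ig_{i\pm1}e_i=\rho e_i,\qquad
e_ie_{i\pm1}e_i=e_i,\\
g_ig_{i\pm1}e_i=e_{i\pm1}e_i,\qquad e_ig_{i\pm1}g_i=e_ie_{i\pm1},\\
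e_1y_1g_1y_1=\rho e_1=y_1g_1y_1e_1,\qquad e_1y_1^je_1=\delta_je_1\quad(j\ge0).
\end{gather*}
Put $W_0=\C$ and $y_{k+1}=g_ky_kg_k$. Then $y_{n+1}$ commutes with $W_n$, and
$y_ny_{n+1}e_n=e_n=e_ny_ny_{n+1}$.

\subsection{Closure and trace}
We need the following facts from \cite{GH}; they are stated in the present
normalization in \cite{GHM}. The algebra $W_n$ is an algebra of tangles in the
solid torus, and $W_{n-1}\subseteq W_n$. Closing the last strand is a
$W_{n-1}$-bimodule map $E_n:W_n\to W_{n-1}$, with
\[
E_n(1)=\delta,\quad E_{n+1}(e_n)=1,\quad E_{n+1}(g_n)=\rho,\quad
e_nae_n=E_n(a)e_n\quad(a\in W_n).
\]
The functional $\tr=\delta^{-n}E_1\cdots E_n$ is a trace, the \emph{Markov
trace}. We set $\delta_j=E_1(y_1^j)$ for all $j\in\Z$. The subspace
$I_{n+1}=W_ne_nW_n$ is the ideal generated by the $e_i$, and $W_{n+1}/I_{n+1}$
is the affine Hecke algebra. The usual double coset decomposition of that
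algebra gives
\begin{equation}\label{span}
W_{n+1}=W_n[y_{n+1}^{\pm1}]+W_ng_nW_n+W_ne_nW_n .
\end{equation}
Let $A_n$ be the quotient of $W_n$ by the radical of the form $\tr(ab)$. Since
$\tr=\delta\inv\tr\circ E_{n+1}$, we have inclusions $A_n\subseteq A_{n+1}$, and
the maps $E_n$ descend to these quotients.

\subsection{Generating functions}
Put
\[
\kappa(u)=\frac{(u-q^2)(u-q^{-2})}{(u-1)^2}=1-\frac{z^2u}{(u-1)^2},
\qquad \Phi_b(t)=\frac{\kappa(tb)}{\kappa(t/b)} .
\]
The series
\[
Q_n^\pm(t)=\sum_{j\ge0}E_n(y_n^{\pm j})\,t^{-j}\pm\frac{\rho^{\mp1}}{z}
-\frac{t^2}{t^2-1}
\]
have coefficients in the center of $W_{n-1}$. As series in $t\inv$ they satisfy
\begin{align}
Q_{n+1}^+(t)&=Q_n^+(t)\,\Phi_{y_n}(t),\label{rec}\\
Q_n^+(t)\,Q_n^-(t)&=-z^{-2}\kappa(t^2).\label{prod}
\end{align}
See \cite{BB,GHM,RX}, and \cite{DRV} for both identities in the affine algebra.

\subsection{Involutions and changes of parameters}\label{changes}
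In cases (U), (R), (I) we assume that $\bar\delta_j$ equals $\delta_{-j}$,
$\delta_j$, $(-1)^j\delta_j$ respectively. This is the condition for the
involution of Section \ref{forms} to exist. Then $\delta$ is real, $e_i^*=e_i$,
and $E_n$ commutes with $*$.

Replacing $q$ by $-q\inv$ does not change $W_n$, and $g_i\mapsto-g_i$ changes
the signs of $q$ and $\rho$. The substitution $g_i\mapsto-g_i\inv$,
$y_1\mapsto y_1\inv$ replaces $(\rho,\delta_j)$ by $(-\rho\inv,\delta_{-j})$
and exchanges $Q_1^+$ with $Q_1^-$. We call it \emph{duality}. All three changes
respect $*$ and $\tr$, so for real parameters we may take $q>1$ and $\rho>0$.

\section{Spectral functions and a necessary condition}

\subsection{Spectral functions}
For a finitely supported probability measure $\mu$ on $\Gamma$, put
\begin{equation}\label{Qmu}
Q(t)=\delta\sum_b\mu(b)\frac{t}{t-b}+\frac{\rho\inv}{z}-\frac{t^2}{t^2-1}.
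\end{equation}
If $E_n(y_n^j)$ is replaced by $\delta\int b^j\,d\mu$ for all $j\in\Z$, then
$Q_n^+$ and $Q_n^-$ become the expansions of $Q(t)$ and $-Q(1/t)$.

\begin{definition}
We call $Q$ a \emph{spectral function} if it has the form \eqref{Qmu} and
\begin{equation}\label{fe}
Q(t)\,Q(1/t)=z^{-2}\kappa(t^2).
\end{equation}
Its \emph{atoms} are those of $\mu$. The \emph{move} at an atom $b$ replaces $Q$
by $Q\Phi_b$. A spectral function is \emph{stable} if every sequence of moves
starting from it leads to a spectral function.
\end{definition}

All poles of a spectral function are simple. Let $\nu(b)$ be the coefficient of
$t/(t-b)$. Thus $\nu(b)=\delta\mu(b)$ for $b\ne\pm1$, and
$\nu(\pm1)=\delta\mu(\pm1)-\half$. Comparing the double poles in \eqref{fe}
gives $\nu(\pm1)^2=\frac14$, so
\begin{equation}\label{wallmass}
\delta\mu(\pm1)\in\{0,1\}.
\end{equation}

\begin{lemma}\label{reverse}
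Let $b$ be an atom of $Q$, and suppose that $Q\Phi_b$ is spectral, with measure
$\mu'$. Then $\delta^2\mu(b)\mu'(b\inv)=M(b)$, where $M(b)=2$ if
$b^2=q^{\pm2}$ and $M(b)=1$ otherwise. In particular $b\inv$ is an atom of
$Q\Phi_b$, and the move there returns $Q$.
\end{lemma}

\begin{proof}
If $b=\pm1$, then $\Phi_b=1$ and \eqref{wallmass} applies. Otherwise let
$t\to b\inv$. We have $Q(1/t)\sim\delta\mu(b)/(1-tb)$ and
$\kappa(tb)\sim-z^2/(tb-1)^2$. By \eqref{fe},
\[
Q(t)\Phi_b(t)\sim\frac{\kappa(t^2)}{\kappa(t/b)}\cdot
\frac{1}{\delta\mu(b)\,(tb-1)} .
\]
The first fraction tends to $1$ if $\kappa(b^{-2})\ne0$. Otherwise it tends to
$2$, since the zeros of $\kappa$ are simple. Finally, $\Phi_b\Phi_{b\inv}=1$.
\end{proof}

\subsection{Positivity implies stability}
For $T=(b_1,\dots,b_n)$ put $Q_T=Q_1^+\Phi_{b_1}\cdots\Phi_{b_n}$. Suppose that
$y_1,\dots,y_n$ are diagonalizable in $A_n$, and let $P_T$ be their joint
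spectral idempotents. By \eqref{rec},
\begin{equation}\label{eigen}
Q_{n+1}^+P_T=Q_TP_T .
\end{equation}
If $Q_T$ is spectral, with measure $\mu_T$, then \eqref{prod} and \eqref{fe}
give
\begin{equation}\label{moments}
E_{n+1}\big(f(y_{n+1})\big)P_T=\delta\Big(\int f\,d\mu_T\Big)P_T
\end{equation}
for every Laurent polynomial $f$.

\begin{proposition}\label{nec}
If $\tr$ is positive, then $\dim A_1\le\delta^2$, every $A_n$ is a finite
dimensional $C^*$-algebra, and $Q_1^+$ is a stable spectral function.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_m\in A_1$ be orthonormal. Then
$\delta\inv\sum_if_ie_1f_i^*$ is a self-adjoint idempotent of trace
$m/\delta^2$, so $m\le\delta^2$. Hence $y_1$ is algebraic. It follows that
$A_{n+1}/A_ne_nA_n$ is a quotient of a cyclotomic Hecke algebra, which has
finite dimension \cite{AK}. By induction all $A_n$ have finite dimension. They
carry faithful positive traces, so they are $C^*$-algebras.

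The $y_k$ are commuting normal elements with spectrum in $\Gamma$. If
$P_T\ne0$, then $b\mapsto\tr(P_{Tb})/\tr(P_T)$ is a probability measure. By
\eqref{eigen} and \eqref{prod}, its function \eqref{Qmu} is $Q_T$ and satisfies
\eqref{fe}. Its atoms are the $b$ with $P_{Tb}\ne0$. Starting from the empty
sequence, we obtain stability.
\end{proof}

\section{Classification of stable functions}

\subsection{Profiles}
We begin with cases (U) and (R). In case (U) write $t=q^{2x}$ with
$x\in\R/\ell\Z$, and call $x=0$ and $x=L$ the \emph{walls}. In case (R) there
are two lines, $t=\pm q^{2x}$ with $x\in\R$, each with a wall at $x=0$. A move
changes zeros and poles on one line only, so we treat each line separately.

Let $Q$ be spectral. By \eqref{fe} its zeros, like its poles, lie on $\Gamma$.
By \eqref{Qmu}, $zQ$ is real on $\Gamma$. Let $\xi(x)$ be an integer valued step
function whose jump at each point is the order of vanishing of $Q$ there, and
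such that $zQ$ has sign $(-1)^{\xi}$. In case (R) we take $\xi=0$ for $x\ll0$.
In case (U), $\xi$ is determined up to an even constant. Just after a pole $b$
the function $zt/(t-b)$ is essentially real and positive, so
\begin{equation}\label{sign}
\nu(b)>0\iff \xi\text{ drops from an odd to an even value at }b .
\end{equation}

The \emph{profile} of $Q$ is $\eta=\xi+\sum_w\one_{(w,w+1/2)}$, summed over the
walls. By \eqref{fe}, the odd function $\eta(x)-\eta(-x)$ has no jumps. So
$\eta$ is even, and we view it on $[0,L]$. The \emph{collar} of a wall is the
set of points at distance less than $\half$ from it. The \emph{bulk} is the
interval $(\half,L-\half)$.

\begin{lemma}\label{legal}
After subtraction of an even constant in case (U), the following hold.
\begin{enumerate}
\item If $\delta>0$, then $\eta\in\{0,1\}$ on the bulk. On each collar, either
$\eta$ is constant with value $0$, $1$ or $2$, or it equals $0$ or $2$ up to
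some distance from the wall and $1$ beyond.
\item If $\delta<0$, then $\eta\in\{0,-1\}$ on the bulk and $\eta=0$ on the
collars.
\end{enumerate}
Each jump of $\eta$ at a point $x$ of the bulk or of a collar gives one atom,
at $x$ for a drop and at $-x$ for a rise. An end $x$ of the bulk gives an atom,
at $x$ or $-x$, when the adjacent collar and bulk values are $(2,0)$ or $(0,1)$.
A wall is an atom when $\eta=1$ on its collar. There are no other atoms.
\end{lemma}

\begin{proof}
The substitution $t\mapsto-t$ exchanges the walls, so we consider the wall $0$.
In the bulk and in the collar, a drop of $\eta$ at $x$ is a pole at $x$ and a
rise is a pole at $-x$. All these jumps therefore have size one. Let $u$ and $v$
be the values of $\eta$ just before and just after $\half$. Then $\xi$ passes
from $u-1$ to $v$ at $\half$, and from $v$ to $u$ at $-\half$.

Let $\delta>0$, so that $\nu>0$ at all poles off the walls. By \eqref{sign}, the
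larger value at a jump in the bulk is odd. Hence the bulk values lie in a set
$\{2j,2j+1\}$. In case (R) we have $j=0$, and in case (U) we arrange this. At a
jump in the collar, the value nearer the wall is even and the other is odd, so
there is at most one such jump. A pole at $\half$ requires $(u,v)=(2,0)$, and a
pole at $-\half$ requires $(u,v)=(0,1)$. In all other cases $u\in\{v,v+1\}$. This
proves (1). The wall is an atom exactly when $\nu>0$ there, that is, when
$\eta$ is odd near it.

Let $\delta<0$. Now $\nu<0$ at every pole, and the bulk values can be taken in
$\{0,-1\}$. Near the wall $\eta$ is even, whereas a jump in the collar would
need an odd value on the side of the wall. So $\eta=u$ is even on the whole
collar. A pole at $\pm\half$ would need $u$ odd. Hence $u\in\{v,v+1\}$, and
$u=0$.
\end{proof}

Put $r_c=\one_{(c-1/2,\,c+1/2)}+\one_{(-c-1/2,\,-c+1/2)}$. From the zeros and
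poles of $\Phi_b$, the move at an atom with coordinate $x$ is
\begin{equation}\label{move}
\eta\longmapsto\eta+r_{x+1/2}-r_{x-1/2}.
\end{equation}
No even constant has to be subtracted afterwards: for each kind of atom in Lemma
\ref{legal}, the right side still takes one of the two permitted values
somewhere in the bulk. In case (U) with $\delta>0$, duality
$Q(t)\mapsto-Q(1/t)$ replaces $\eta$ by $1-\eta$ on the bulk and by $2-\eta$ on
the collars. It preserves stability.

\subsection{Stable profiles}
Call $x\in[\half,L-\half]$ an \emph{edge} if $x$ or $-x$ is an atom. On the
bulk, the move at an edge $x$ adds $\pm(\one_{(x,x+1)}-\one_{(x-1,x)})$.

\begin{lemma}\label{gaps}
The edges of a stable profile differ by integers.
\end{lemma}

\begin{proof}
Let $x<x'$ be consecutive edges. Suppose $x'-x<1$. As $L\ge2$, one of the two
lies in the bulk, and near it $\eta$ takes both permitted values. The move at
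the other adds $1$ or $-1$ to both values, contrary to Lemma \ref{legal}. If
$x'-x>1$, then after the move at $x$ the points $x+1$ and $x'$ are consecutive
edges. Induction on $\lfloor x'-x\rfloor$ finishes the proof.
\end{proof}

If the smallest edge $x$ exceeds $\frac32$, the move there creates an edge at
$x-1$. So we can \emph{push} it in unit steps into $[\half,\frac32]$. In case
(U) we can likewise push the largest edge towards $L$.

\begin{lemma}\label{shapes}
Let $\eta$ be a stable profile.
\begin{enumerate}
\item If $\delta<0$, then $\eta=-\sum_jr_{c_j}$ for distinct integers
$0<c_j<L$, and $\ell$ is even in case (U).
\item Let $\delta>0$, and suppose that $\eta$ and all profiles obtained from it
by moves are constant on the collars. Then $\eta$ is the sum of $r_{c_j}$, for
distinct $c_j\in[0,L]$ all in $\Z$ or all in $\half+\Z$, and of the indicator
functions of the collars of some walls different from the $c_j$.
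\item In all other cases $\eta=r_c$ with $c\notin\half\Z$, up to duality in
case (U).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All edges lie in the bulk. Push the smallest to $x\in(\half,\frac32]$. The
move at $x$ must leave the collar unchanged, so $x=\frac32$. Hence all edges lie
in $\half+\Z$. In case (U) there is at least one edge, since there is an atom,
and the same argument at the other wall gives $L\in\Z$. The claim follows.

(2) Push the smallest edge, if there is one, to $x\in[\half,\frac32]$. By
hypothesis $r_{x-1/2}$ is constant on the collar, so
$x\in\{\half,1,\frac32\}$. Thus all edges lie in a set $\Lambda$ equal to $\Z$
or $\half+\Z$. On the bulk, $\eta$ is constant on each cell cut out by
$\Lambda$. Take $c_j$ to be the centers of the cells where it is $1$. If
$\half\in\Lambda$, the collar values $0$, $1$, $2$ at the wall $0$ are supplied
by nothing, by the indicator of the collar, and by $r_0$. If
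$\half\notin\Lambda$, then $\half$ is not an edge, so the collar value is $v$ or
$v+1$, where $v$ is the adjacent bulk value. It is supplied by $vr_{1/2}$ and
possibly the indicator of the collar. The wall $L\in\half\Z$ is treated in the
same way.

(3) Some profile obtained from $\eta$ jumps in a collar, say at
$a\in(0,\half)$. This profile and the result of the corresponding move form a
pair $\eta^\pm$ with
\[
\eta^+-\eta^-=\one_{(1-a,1+a)}-2\cdot\one_{(0,a)} .
\]
The points $1\pm a$ lie in the bulk, and each is an edge of exactly one of the
two profiles. As $2a\notin\Z$, Lemma \ref{gaps} shows that they belong to
different profiles. Any further edge would belong to both profiles and be
congruent to both points, so there is none. Hence, away from the collar of $L$,
either $\eta^\pm=r_{1/2\pm a}$ or $\eta^\mp$ is the dual of $r_{1/2\pm a}$. In
case (R) only the first is possible, since profiles have compact support. In
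case (U) we may assume the first by duality.

In case (U), let $h$ be the common restriction of $\eta^\pm$ to the collar of
$L$. As $L-\half$ is not an edge, $h$ is $0$ or $1$ next to the bulk. Suppose it
is $1$. Push the edge of $\eta^\pm$ to $x_\pm\in(L-\frac32,L-\half)$ and move
once more. The collar value next to the bulk becomes $2$, so
$h+r_{x_\pm+1/2}=2$ on the whole collar by Lemma \ref{legal}. Integrating over
the collar gives $x_+=x_-$, which is false. Thus $h$ vanishes next to the bulk,
and so $h=0$.

We have shown that $\eta^\pm=r_{1/2\pm a}$. For $c\notin\half\Z$ the atoms of
$r_c$ are $\half\pm c$, and its moves give $r_{c\pm1}$. Since moves are
reversible by Lemma \ref{reverse}, $\eta$ has this form too.
\end{proof}

\subsection{The list of stable functions}

\begin{proposition}\label{class}
In each of the three cases, the stable spectral functions are exactly the $Q_X$
with $X$ allowed and $\rho=q^{N-1}$, up to duality in case (U).
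\end{proposition}

\begin{proof}
Every $Q_X$ satisfies \eqref{fe}, because $X$ is closed under inversion. Also
$zQ_X(\infty)=q^{N-1}$ and $zQ_X(0)=q^{1-N}$.

\emph{Cases (U) and (R).} The profile of $Q_X$ is $s$ times the sum of the
indicator functions of the unit intervals centered at the points of $X$. Indeed
the jumps agree, and the sign condition is clear in case (R). In case (U), for
an arc of length $d$ in the coordinate $x$, running from $a$ to $b$, the
function $q^{d}(t-a)/(t-b)$ is real on $\Gamma$ and negative exactly on the arc.
Multiplying these factors gives the sign condition for $zQ_X$.

By Lemma \ref{shapes}, a stable $Q$ has, up to duality, the profile of some
$Q_X$ with $X$ allowed. Then $Q/Q_X$ is a positive constant, and it is $1$ by
\eqref{fe}. Evaluating at $\infty$ gives $\rho=q^{N-1}$.

Conversely let $X$ be allowed and $\rho=q^{N-1}$. The profile of $Q_X$ has the
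form (1) or (2) of Lemma \ref{legal}, according as $s=1$ or $s=-1$. Hence the
poles are simple. By \eqref{sign} and $\nu(\pm1)^2=\frac14$, the partial fraction
expansion has the form \eqref{Qmu}, with all $\delta\mu(b)$ zero or of sign $s$.
Their sum is $\delta$, by the values at $0$ and $\infty$. So $Q_X$ is spectral.
By Lemma \ref{legal} and \eqref{move}, a move either does nothing, or replaces
one $c_j$ by a vacant neighbor $c_j\pm1$ permitted by Definition \ref{list}, or
replaces a single $r_c$ by $r_{c\pm1}$. The new multiset is allowed, so $Q_X$ is
stable.

\emph{Case (I).} Let $Q$ be stable. It is real on $\Gamma$. Define $\xi$ on the
line $t=iq^{2x}$ as in case (R), so that \eqref{sign} holds. On $\Gamma$ the
right side of \eqref{fe} is finite and positive. So the poles on the opposite
half-axis are the inverses of the zeros on this one, and $Q(1/t)$ has the sign
of $Q(t)$. Thus every jump of $\xi$ gives an atom, and the larger value at the
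jump is odd if $\delta>0$ and even if $\delta<0$. Hence $\xi\in\{0,s\}$, where
$s$ is the sign of $\delta$. Since $Q(\infty)>0$, $\xi$ has compact support.

The move at a jump $x$ adds $\pm(\one_{(x,x+1)}-\one_{(x-1,x)})$. By the proof
of Lemma \ref{gaps}, $\xi=s\sum_j\one_{(c_j-1/2,\,c_j+1/2)}$ for distinct $c_j$
with integer differences. Let $X$ be the corresponding allowed multiset. By
\eqref{fe} and $Q(-\bar t\,)=\overline{Q(t)}$, the zeros of $Q$ off $\Gamma$ are
$\pm q^\epsilon$ for one choice of $\epsilon=\pm1$. Therefore
\[
Q(t)=\rho\,q^{1-N}\,\frac{t^2-q^{2\epsilon}}{t^2-q^2}\,Q_X(t).
\]
The product over $X$ in $Q_X$ equals $q^{-N}$ at $t=\pm1$, so $Q_X$ has
$\nu(\pm1)=-\half$. The same is true of $Q$, as $\pm1\notin\Gamma$. This forces
$\epsilon=1$ and $\rho=q^{N-1}$. Conversely, the same sign computations show
that each $Q_X$ is spectral. A move shifts one $c_j$ to a vacant neighbor, so
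$Q_X$ is stable.
\end{proof}

\begin{corollary}\label{sep}
Let $b\ne b'$ be atoms of a stable function $Q$. If $b'$ is also an atom of
$Q\Phi_b$, then $\kappa(b'/b)\ge0$.
\end{corollary}

\begin{proof}
Suppose $\kappa(b'/b)<0$. Then $b'/b=q^{2x}$ with $0<|x|<1$. In case (I), atoms
on the same half-axis have coordinates differing by integers. In cases (1) and
(2) of Lemma \ref{shapes}, atoms off the walls lie in one coset of $\Z$ in
$\half\Z$, and a wall which is an atom has no atom at distance $\half$. So we are
in case (3), and $bb'=q^{\pm2}$. Then $\Phi_b(b')=0$, and $b'$ is not a pole of
$Q\Phi_b$.
\end{proof}

\section{Stability implies positivity}

Assume in this section that $Q_1^+$ is stable. A sequence $T=(b_1,\dots,b_n)$ is
a \emph{path} if each $b_k$ is an atom of $Q_{(b_1,\dots,b_{k-1})}$.

\subsection{The Hecke quotient}

\begin{lemma}\label{hecke}
Let $B$ be a quotient $*$-algebra of $W_n$ in which the $e_i$ vanish, the $y_k$
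are diagonalizable, and $P_T=0$ unless $T$ is a path.
\begin{enumerate}
\item Each $P_{T'}BP_T$ is spanned by one element $a$, and $a^*a$ is a
non-negative multiple of $P_T$.
\item In a simple $B$-module, each eigenspace of $y_n$ is a simple
$W_{n-1}$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
In $B$ we have $y_{i+1}g_i-g_iy_i=zy_{i+1}$. Multiplying by $P_T$ on both sides
shows that $P_T=0$ if $b_i=b_{i+1}$. So we can define the intertwiners
\[
\phi_i=g_i-z\,y_{i+1}(y_{i+1}-y_i)\inv .
\]
Direct computation gives
\[
\phi_iP_T=P_{s_iT}\,\phi_i,\qquad \phi_i^*=\phi_i,\qquad
\phi_i^2=\kappa(y_iy_{i+1}\inv).
\]
The elements $\phi_i(y_{i+1}-y_i)$ satisfy the braid relations in the affine
Hecke algebra. Hence so do the $\phi_i$, applied to $P_T$ with
$b_i\ne b_{i+2}$. If $b_i=b_{i+2}$, both sides of the braid relation vanish on
$P_T$. Therefore $B$ is spanned by the $\phi_wP_T$, $w\in\mathfrak S_n$.

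If $\phi_wP_T\ne0$, then no step of a reduced word for $w$ exchanges equal
entries. So $w$ preserves the order of equal entries of $T$, and is determined
by $T$ and $T'=wT$. All intermediate sequences are paths. Thus
$(\phi_wP_T)^*\phi_wP_T$ is $P_T$ times a product of numbers $\kappa(b'/b)$ to
which Corollary \ref{sep} applies. This proves (1).

By (1), the joint eigenspaces of a simple module are lines, and any two are
connected by some $\phi_w$. If $T$ and $T'$ have the same last entry, then $w$
fixes $n$. This proves (2).
\end{proof}

\subsection{The induction}

\begin{proposition}\label{suff}
The Markov trace is positive.
\end{proposition}

\begin{proof}
We prove the following statements by induction on $n$.
\begin{itemize}
\item[(a)] $A_n$ has finite dimension, $\tr$ is positive definite on it, and
$P_T=0$ unless $T$ is a path.
\item[(b)] Let $p_n$ be the unit of the ideal $A_{n-1}e_{n-1}A_{n-1}$, with
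$p_0=p_1=0$, and put $w(T)=\tr((1-p_n)P_T)$ for $T$ of length $n$. If $Sb$ is a
path of length $n$ and $w(S)>0$, then
\[
\lambda(Sb):=\frac{w(Sb)}{w(S)\,\mu_S(b)}\in\Big\{0,\ 1,\ \frac1{M(b)}\Big\}.
\]
\end{itemize}
For $n=1$ they hold with $\lambda=1$, since $A_1$ is the algebra of functions on
the atoms of $Q_1^+$. Assume them up to $n$. Write $x=y_n$, $y=y_{n+1}$,
$g=g_n$, $e=e_n$ and $E=E_{n+1}$.

\smallskip
\emph{Step 1: the spectrum of $y$.} Fix a function $Q$ among the $Q_T$ with
$P_T\ne0$ in $A_n$. Let $c$ be the sum of the $P_T$ with $Q_T=Q$. By
\eqref{eigen}, $c$ is central in $A_n$. Let $f$ be the monic polynomial with
simple roots at the atoms of $Q$. We claim that $cf(y)=0$ in $A_{n+1}$.

This element commutes with $A_n$. By \eqref{span}, it suffices to show that $E$
kills its products with $y^j$, $e$ and $g$. For $y^j$ this is \eqref{moments}.
By Lemma \ref{reverse}, $cf(y)e=cf(x\inv)e=0$. For $g$, let
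$C(t)=E((t-y)\inv g)$. Multiply the relation $yg=gx+zy-zx\inv e$ on the left by
$(t-y)\inv$ and apply $E$. For $P_T\le c$, with $T$ ending in $b$, the result is
\[
C(t)P_T=\frac{z}{t-b}\Big(Q(t)+\frac1{t^2-1}-\frac1{bt-1}\Big)P_T .
\]
The expression in parentheses has only simple poles, all at atoms of $Q$,
because $b\inv$ is an atom. If $b^2\ne1$, its value at $b$ is $Q(b)$. This
vanishes by \eqref{fe}, as $Q$ has a pole at $b\inv$. If $b^2=1$, then $b$ is an
atom, and the expression is regular at $b$ by \eqref{wallmass}. In both cases
$f(t)C(t)P_T$ is a polynomial. Its coefficient of $t\inv$ is $E(f(y)g)P_T$,
which therefore vanishes. Summing over $T$ proves the claim.

Hence $y$ is diagonalizable, the joint spectrum of $y_1,\dots,y_{n+1}$ consists
of paths, and $A_{n+1}$ has finite dimension. The spectral idempotents are
self-adjoint, since all eigenvalues lie in $\Gamma$.

\smallskip
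\emph{Step 2: the basic construction.} The map $\delta\inv E_n$ is the trace
preserving conditional expectation from $A_n$ onto $A_{n-1}$, so it is completely
positive. Choose a Pimsner--Popa basis \cite{PP}, that is, finitely many
$v_i\in A_n$ with $a=\delta\inv\sum_iv_iE_n(v_i^*a)$ for all $a\in A_n$. Then
$p=\delta\inv\sum_iv_iev_i^*$ is a self-adjoint unit of the ideal $I=A_neA_n$.
So $p=p_{n+1}$ is central, and $A_{n+1}$ is the orthogonal sum of $I$ and
$B=(1-p)A_{n+1}$. For $a=\sum_ia_ie\,a_i'\in I$,
\[
\tr(a^*a)=\sum_{i,j}\tr\big(a_i'^{\,*}\,\delta\inv E_n(a_i^*a_j)\,a_j'\big)\ge0 .
\]
The trace is non-degenerate on $I$, so $I$ is a $C^*$-algebra.

Since $eIe=A_{n-1}e\cong A_{n-1}$, the simple $I$-modules are the spaces
$A_neP'\cong A_nP'$, where $P'$ runs over inequivalent minimal projections of
$A_{n-1}$. The corresponding minimal projection $\delta\inv eP'$ has trace
$\delta^{-2}\tr(P')$. On $A_nP'$, the element $y$ acts as right multiplication by
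$x\inv$.

\smallskip
\emph{Step 3: the weights on $B$.} Let $Tb'$ be a path of length $n+1$. Put
$P=(1-p_n)P_T$ and $b=1/b'$. Since $p_n\le p$, we have $w(Tb')=0$ if $P=0$.
Otherwise $P$ is a minimal projection of $A_n$, by Lemma \ref{hecke}; let
$V=A_nP$. Write $\one_b(x)$ and $\one_{b'}(y)$ for spectral projections. By
\eqref{moments} and Step 2,
\begin{align*}
w(Tb')&=\tr\big(P\one_{b'}(y)\big)-\tr\big(P\one_{b'}(y)\,p\big)\\
&=w(T)\mu_T(b')-\delta^{-2}\sum_{P'}\tr(P')\dim\big(PA_n\one_b(x)P'\big).
\end{align*}
The dimension in the sum is the multiplicity of $A_{n-1}P'$ in $\one_b(x)V$.

If $\one_b(x)V=0$, then $\lambda(Tb')=1$. Otherwise $\one_b(x)V$ is a simple
$A_{n-1}$-module, by Lemma \ref{hecke}(2). Choose a joint eigenvalue $Sb$
occurring in it. Then the sum equals $w(S)$. As $Sb$ and $T$ occur in the same
simple module, $w(Sb)=w(T)>0$ and $Q_{Sb}=Q_T$. By Lemma \ref{reverse},
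\[
\lambda(Tb')=1-\frac{1}{\lambda(Sb)\,\delta^2\mu_S(b)\mu_T(b')}
=1-\frac1{M(b)\,\lambda(Sb)} .
\]
If $M(b)=1$, then $\lambda(Sb)=1$ and $\lambda(Tb')=0$. If $M(b)=2$, then
$\lambda(Sb)$ is $1$ or $\half$, and $\lambda(Tb')$ is $\half$ or $0$. Since
$M(b')=M(b)$, this proves (b). In particular all $w(Tb')$ are non-negative.

\smallskip
\emph{Step 4: positivity on $B$.} By Step 1, Lemma \ref{hecke} applies to $B$.
The spaces $P_{T'}BP_T$ are mutually orthogonal. Each is spanned by an element
$a$ for which $\tr(a^*a)$ is a non-negative multiple of $w(T)\ge0$. So the trace
is positive on $B$, and hence on $A_{n+1}$. Being non-degenerate, it is positive
definite. This proves (a).
\end{proof}

\section{The positive Markov traces}

Propositions \ref{nec}, \ref{class} and \ref{suff} together give the
classification.

\begin{theorem}\label{main}
In each of the cases {\rm(U)}, {\rm(R)} and {\rm(I)}, the following are
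equivalent.
\begin{enumerate}
\item The Markov trace is positive on $W_n$ for all $n$.
\item The series $Q_1^+$ is a stable spectral function.
\item After applying duality if necessary in case {\rm(U)}, there is an allowed
multiset $X$ with $\rho=q^{N-1}$ and $Q_1^+=Q_X$.
\end{enumerate}
When these hold, the $A_n$ form a tower of finite dimensional $C^*$-algebras,
and the minimal polynomial of $y_1$ in $A_n$ has simple roots at the atoms of
$Q_1^+$.
\end{theorem}

\begin{corollary}
Fix $q$ and $\rho$.
\begin{enumerate}
\item Every positive Markov trace factors through a cyclotomic BMW algebra of
degree at most $\delta^2$.
\item In case {\rm(U)} there are only finitely many positive Markov traces,
unless $\rho=q$ or $\rho=-q\inv$. For each of these two values there is a
one-parameter family.
\item In case {\rm(I)} there is a positive Markov trace if and only if
$\rho=q^{N-1}$ for a non-zero even integer $N$. For every such $N$ and every
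$\theta>0$ there is one for which the eigenvalues of $y_1$ are $i\theta$ and
$-iq^N/\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is contained in Proposition \ref{nec}. Parts (2) and (3) are read off
from Definition \ref{list}, where $N=0$ is excluded by $\delta\ne0$. For the last
assertion take $c_{j+1}=c_j+1$ for all $j$, so that the product in $Q_X$
telescopes.
\end{proof}

\end{document}
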